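\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Gn}{\mathbb G(n,\tfrac12)}
\newcommand{\sdpval}{\mathsf{sdpval}}
\newcommand{\Fr}[1]{\|#1\|_{\mathrm F}}
\newcommand{\dsum}{\sum\nolimits^{*}}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof of the Tight Degree-4 SOS\\ Lower Bound for Planted Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the degree-4 Sum-of-Squares
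relaxation of maximum clique has value $\Omega(\sqrt n)$ on $\Gn$ with
probability at least $1-e^{-n}$. This contains the theorem of Raghavendra and
Schramm, who obtained $\tilde\Omega(\sqrt n)$ with probability $1-O(n^{-4})$
for the same program.

Our witness is a variant of the known corrected witness in which the correction
is a perfect square. We show that it is PSD by writing out its quadratic form
and completing two squares. The random error terms are all bounded by one
comparison with a tensor product.
\end{abstract}

\section{Introduction}

The \emph{planted clique problem} \cite{Jer92,Kuc95} asks us to tell a sample
of $\Gn$ from a sample to which a clique on $k$ random vertices has been added.
A spectral algorithm succeeds when $k=\Omega(\sqrt n)$ \cite{AKS98}. To
understand whether semidefinite programming can do better, one studies the
value that the Sum-of-Squares (SOS) relaxations of maximum clique take on
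$\Gn$, where the true optimum is only about $2\log_2 n$.

For degree 4, Meka, Potechin and Wigderson \cite{MPW15} proved a lower bound of
$\tilde\Omega(n^{1/4})$, and Deshpande and Montanari \cite{DM15} proved
$\tilde\Omega(n^{1/3})$. Both used essentially the witness of Feige and
Krauthgamer \cite{FK03}, which by an argument of Kelner (see \cite{HKP15})
cannot go further. Raghavendra and Schramm \cite{RS15} and, independently,
Hopkins, Kothari and Potechin \cite{HKP15} corrected the degree-4 moments of
this witness and reached $\sqrt n/\mathrm{polylog}\,n$. The pseudo-calibration
method of Barak et al.\ \cite{BHK16} handles every constant degree, with the
weaker bound $n^{1/2-o(1)}$. Recently Xu, Fu, Qiao and Tao \cite{XFQT26}
sharpened the construction of \cite{HKP15} to $\Omega(\sqrt n)$, with
probability $1-n^{-10}$.\footnote{The program in \cite{HKP15,XFQT26} imposes
$\sum_i x_i=k$ as an identity and does not ask for nonnegative moments. The
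program in \cite{DM15,RS15} maximizes $\sum_i x_i$ and requires all moments to
lie in $[0,1]$. This paper concerns only the latter.}

The purpose of this paper is to give a simple proof of the main theorem of
\cite{RS15}. The proof yields it in a stronger form.

\begin{theorem}\label{thm:main}
With probability at least $1-e^{-n}$, the degree-4 SOS relaxation of maximum
clique on $G\sim\Gn$ has value $\Omega(\sqrt n)$.
\end{theorem}

The proofs in \cite{RS15,HKP15,XFQT26} split the space indexed by pairs of
vertices into subspaces on which the witness has different scales, and then
compare errors with these scales block by block. In \cite{RS15} this takes the
eigenspaces of an association scheme, a further random subspace, a Schur
complement, and several trace computations in addition to those imported from
\cite{DM15}. We use no subspace decomposition and no matrix inverse, and we
never count the terms of a trace. The proof has three steps.
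\begin{itemize}
\item We write the correction as a square. The entries of the witness are then
nonnegative for every graph, and only one parameter remains to be chosen.
\item We expand the quadratic form of the whole witness at once. After one
substitution, its large terms assemble into two squares.
\item We bound the remaining terms by observing that, in a partite model,
deleting edges from a pattern can only increase the trace moments of its
matrix. Deleting all but two paths leaves a tensor product.
\end{itemize}

Several ingredients are borrowed. The statistic $\xi_S$ in our correction is
that of \cite{RS15,HKP15}, and the expansion of the clique indicator into edge
monomials is used as in \cite{DM15}. Setting aside a positive part before
estimating errors is the strategy of \cite{BHK16}, and \cite{XFQT26} also
retain an exact square. Our error matrices are \emph{graph matrices}, and the
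use of random partitions and disjoint paths to bound them comes from
\cite{MP16,AMP16}. Bounds for them without logarithmic factors appear in
\cite{XFQT26}, both in general and with short proofs for the cases critical
there. We therefore claim no novelty for the order of these norms, and we prove
the bound we need in full.

\subsection{Notation}
Throughout, $n\ge 8$ and $m=n-4$. For a graph $G$ on $[n]$, let $A$ be the
symmetric matrix with $A_{ab}=1$ on edges, $A_{ab}=-1$ on non-edges, and
$A_{aa}=0$. We write $\|\cdot\|$ for the Euclidean and operator norms,
$\Fr{\cdot}$ for the Frobenius norm, and $\mathbf 1$ for the all-ones vector.
A starred sum $\dsum$ runs over ordered tuples of \emph{distinct} vertices.
All implicit constants are absolute.

\subsection{Organization}
Section~\ref{sec:overview} states the relaxation and defines the witness.
Section~\ref{sec:proof} shows, deterministically, that the witness is PSD when
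certain norm bounds hold. Section~\ref{sec:conc} proves those bounds for $\Gn$.

\section{Preliminaries and Proof Overview}\label{sec:overview}

\subsection{The Degree-4 SOS Relaxation}
The variable is a symmetric matrix $X$ indexed by the subsets of $[n]$ of size
at most 2. We denote by $\sdpval(G)$ the value of the program
\begin{equation}\label{eq:sdp}
\begin{aligned}
\text{maximize}\quad & \textstyle\sum_{a} X_{\{a\},\{a\}}\\
\text{subject to}\quad
& X\succeq 0,\qquad X_{\emptyset,\emptyset}=1,\qquad X_{S,T}\in[0,1],\\
& X_{S,T}\text{ depends only on }S\cup T,\\
& X_{S,T}=0\text{ unless }S\cup T\text{ is a clique of }G.
\end{aligned}
\end{equation}

\begin{theorem}[Formal version of Theorem~\ref{thm:main}]\label{thm:formal}
There is an absolute constant $\delta>0$ such that, with probability at least
$1-e^{-n}$ over $G\sim\Gn$, the program \eqref{eq:sdp} has a feasible point of
value $k$ for every $0<k\le\delta\sqrt n$. In particular,
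$\sdpval(G)\ge\delta\sqrt n$.
\end{theorem}

\subsection{The Problematic Term}
This subsection is motivation only. For $S\subseteq[n]$ put
\[
\kappa_S=\prod_{a<b,\ a,b\in S}(1+A_{ab}),
\]
which equals $2^{\binom{|S|}2}$ if $S$ is a clique and $0$ otherwise. The
uncorrected witness gives $S$ the moment $p^{|S|}\kappa_S$, where $p=k/n$. In
suitable coordinates, a test vector consists of a scalar $\mu$, a vector $z$
and a matrix $F$. For $p\ll n^{-1/2}$ the quadratic form of this witness is, up
to lower-order terms,
\[
\mu^2+\frac{\|z\|^2}{p}+\frac{\Fr F^2}{p^2}+2z^\top w,
\qquad\text{where } w_v=(AFA)_{vv}.
\]
Since $\|w\|$ can be of order $n\Fr F$, the last term makes the form indefinite
once $p\gg n^{-2/3}$. This is Kelner's obstruction. It disappears if we can add
$\|w\|^2/\sqrt n$ to the form, because then we can complete the square at a
cost of $\sqrt n\,\|z\|^2$. The coefficient of $F_{ab}F_{cd}$ in $\|w\|^2$ is
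$\sum_v A_{va}A_{vb}A_{vc}A_{vd}$. This is symmetric in $a,b,c,d$, so it can be
built into the moments of degree 4.

\subsection{The Squared Correction}

\begin{definition}[Witness]\label{def:witness}
Let $p>0$. For $|S|=4$ let
$\xi_S=m^{-1/2}\sum_{v\notin S}\prod_{a\in S}A_{va}$. Define
$X_{S,T}=y_{S\cup T}$, where
\[
y_S=\begin{cases}
p^{|S|}\kappa_S & \text{if }|S|\le 3,\\[2pt]
p^4\kappa_S\cdot\tfrac12(1+\xi_S)^2 & \text{if }|S|=4.
\end{cases}
\]
\end{definition}

\begin{proposition}\label{prop:linear}
If $X\succeq0$, then $X$ is feasible for \eqref{eq:sdp} and has value $pn$.
\end{proposition}
\begin{proof}
Everything except $X_{S,T}\le1$ is immediate from the definition. For
$1\le|S|\le2$, the principal minor on $\emptyset,S$ gives $y_S^2\le y_S$. So
every diagonal entry of the PSD matrix $X$ is at most $1$, and hence so is
every entry.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

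We first isolate the property of $G$ that the proof uses.

\begin{definition}\label{def:pattern}
For a graph $H$ on $\{1,\dots,h\}$ with $h\ge4$, let $M_H$ be the
$n^2\times n^2$ matrix
\[
M_H\big((a,b),(c,d)\big)=\sum_{\phi}\ \prod_{ii'\in E(H)}A_{\phi(i)\phi(i')},
\]
where $\phi$ runs over the injections $[h]\to[n]$ that send $1,2,3,4$ to
$a,b,c,d$. Call $H$ \emph{linked} if it contains two vertex-disjoint paths from
$\{1,2\}$ to $\{3,4\}$ that together cover all its vertices.

For $R\subseteq\{13,14,23,24\}$ and $j\in\{0,1,2\}$, the \emph{pattern}
$H(R,j)$ consists of the vertices $1,2,3,4$, the edges $R$, and $j$ further
vertices, called \emph{hubs}, each joined to $1,2,3,4$.
\end{definition}

\begin{lemma}\label{lem:good}
There is an absolute constant $C$ such that, with probability at least
$1-e^{-n}$,
\begin{equation}\label{eq:good}
\|A\|\le C\sqrt n
\qquad\text{and}\qquad
\|M_{H(R,j)}\|\le Cn^{1+j/2}\quad\text{for every linked pattern }H(R,j).
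\end{equation}
\end{lemma}

The proof is in Section~\ref{sec:conc}.

\subsection{Bounding the Quartic Term}
Let $F\in\R^{n\times n}$ be symmetric with zero diagonal, and define
\begin{equation}\label{eq:srw}
s=\mathbf 1^\top F\mathbf 1,\qquad r=F\mathbf 1,\qquad
w_v=\sum_{a,b}F_{ab}A_{va}A_{vb}\quad(v\in[n]).
\end{equation}
The moments of degree 4 will enter the quadratic form of $X$ through
\[
Q(F)=\dsum F_{ab}F_{cd}\,(1+A_{ac})(1+A_{ad})(1+A_{bc})(1+A_{bd})
\cdot\tfrac12\big(1+\xi_{\{a,b,c,d\}}\big)^2 .
\]

\begin{lemma}\label{lem:quartic}
There is an absolute constant $C'>0$ such that \eqref{eq:good} implies, for all
such $F$,
\[
Q(F)\ \ge\ s^2+4r^\top Ar+4r^\top w+\frac{\|w\|^2}{\sqrt n}-C'n\Fr F^2 .
\]
\end{lemma}

\begin{proof}
For $|S|=4$ and $v\notin S$ write $\chi_v=\prod_{a\in S}A_{va}$. There are $m$
such $v$, and $\chi_v^2=1$, so
\[
\tfrac12(1+\xi_S)^2
=1+\frac1{\sqrt m}\sum_v\chi_v+\frac1{2m}\sum_{v\ne v'}\chi_v\chi_{v'} .
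\]
Multiplying out the four other factors and viewing $F$ as a vector in
$\R^{n^2}$, we obtain
\[
Q(F)=\sum_{j=0}^2\sum_R\frac{m^{-j/2}}{j!}\,\langle F,M_{H(R,j)}F\rangle .
\]
By \eqref{eq:good}, each linked pattern contributes at most $O(n)\Fr F^2$ in
absolute value. If $R$ contains $2-j$ disjoint edges, then $H(R,j)$ is linked:
use these edges as paths, and route each of the other $j$ paths through its own
hub. Two cases remain.

\medskip\noindent\emph{No hub, and $R$ has no two disjoint edges.}
Dropping the requirement that $a,b,c,d$ be distinct adds only terms in which
$\{a,b\}$ meets $\{c,d\}$. For each $R$ this changes the sum by at most
\[
4\sum_a\Big(\sum_b|F_{ab}|\Big)^2\le 4n\Fr F^2 .
\]
The unrestricted sum is $s^2$ for $R=\emptyset$. For each of the four single
edges it is $\sum F_{ab}F_{cd}A_{ac}=r^\top Ar$. For each of the four pairs of
adjacent edges it is $\sum F_{ab}F_{cd}A_{ac}A_{bc}=r^\top w$.

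\medskip\noindent\emph{One hub, and $R=\emptyset$.}
For any symmetric $B$ with zero diagonal, inclusion--exclusion gives
\[
\dsum B_{ab}B_{cd}=(\mathbf 1^\top B\mathbf 1)^2-4\|B\mathbf 1\|^2+2\Fr B^2 .
\]
Apply this to $B_{ab}=F_{ab}A_{va}A_{vb}$, which vanishes when $v\in\{a,b\}$.
Here $\mathbf 1^\top B\mathbf 1=w_v$ and $(B\mathbf 1)_a=A_{va}(FA)_{av}$.
Summing over $v$,
\[
\langle F,M_{H(\emptyset,1)}F\rangle\ \ge\ \|w\|^2-4\Fr{FA}^2
\ \ge\ \|w\|^2-4C^2n\Fr F^2 .
\]
The coefficient $m^{-1/2}$ of this term lies between $n^{-1/2}$ and $1$. Adding
the contributions of the 48 patterns proves the lemma.
\end{proof}

\subsection{Proving that \texorpdfstring{$X\succeq0$}{X is PSD}}

\begin{theorem}\label{thm:psd}
If \eqref{eq:good} holds and $1/p\ge(4C+4+C')\sqrt n$, then $X\succeq0$.
\end{theorem}

\begin{proof}
Let $f$ be a test vector. The rows and columns of $X$ indexed by non-edges are
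zero, so we may assume that $f$ vanishes on non-edges. Write
\[
f_\emptyset=t,\qquad f_{\{a\}}=u_a/p,\qquad f_{\{a,b\}}=F_{ab}/p^2,
\]
with $F$ symmetric and zero on the diagonal. Since $F$ is supported on edges,
\begin{equation}\label{eq:edge}
F_{ab}(1+A_{ab})=2F_{ab}.
\end{equation}
Let $\sigma=\mathbf 1^\top u$, and let $s,r,w$ be as in \eqref{eq:srw}. We sort
the terms of $f^\top Xf=\sum_{S,T}f_Sf_T\,y_{S\cup T}$ by the form of $S$ and
$T$, taken in either order. Different letters denote different vertices. Using
\eqref{eq:edge}, the contributions are
\begin{align*}
\emptyset,\ \text{any set}:&\quad t^2+2t(\sigma+s),\\
\{a\},\{c\}:&\quad \dsum u_au_c(1+A_{ac})
   =\sigma^2+u^\top Au-\|u\|^2,\\
\{a,b\},\{c\}:&\quad 2\dsum F_{ab}u_c(1+A_{ac})(1+A_{bc})
   =2\sigma s+4u^\top Ar+2u^\top w-8u^\top r,\\
\{a,b\},\{c,d\}:&\quad Q(F),\\[4pt]
\{a\},\{a\}:&\quad p^{-1}\|u\|^2,\\
\{a,b\},\{a\}:&\quad 4p^{-1}u^\top r,\\
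\{a,b\},\{a,d\}:&\quad 4p^{-1}\dsum F_{ab}F_{ad}(1+A_{bd})
   =4p^{-1}\big(\|r\|^2+\Tr(FAF)-\Fr F^2\big),\\
\{a,b\},\{a,b\}:&\quad p^{-2}\Fr F^2 .
\end{align*}
Each starred sum was evaluated by summing over all tuples and subtracting those
with a repeated index. In the third line, for instance, the tuples with $a=c$
and those with $b=c$ each contribute $2u^\top r$ to the sum, by
\eqref{eq:edge}.

Now add the eight lines, bound $Q(F)$ by Lemma~\ref{lem:quartic}, and
substitute
\[
z=u+2r .
\]
The result is
\begin{align*}
f^\top Xf\ \ge\ {}&(t+\sigma+s)^2+\frac{\|z\|^2}{p}+z^\top Az
   +2z^\top w+\frac{\|w\|^2}{\sqrt n}-\big(\|u\|^2+8u^\top r\big)\\
&+\Big(\frac1{p^2}-\frac4p-C'n\Big)\Fr F^2+\frac4p\Tr(FAF).
\end{align*}
We have $\|u\|^2+8u^\top r=2\|z\|^2-\|u\|^2-8\|r\|^2\le2\|z\|^2$ and
$|\Tr(FAF)|\le\|A\|\,\Fr F^2$. Completing the square in $w$ therefore gives
\begin{align*}
f^\top Xf\ \ge\ {}&(t+\sigma+s)^2+\big\|n^{1/4}z+n^{-1/4}w\big\|^2\\
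&+\Big(\frac1p-\|A\|-\sqrt n-2\Big)\|z\|^2
 +\Big(\frac1{p^2}-\frac{4(\|A\|+1)}p-C'n\Big)\Fr F^2 .
\end{align*}
Write $1/p=L\sqrt n$. By \eqref{eq:good}, the last two coefficients are at
least $(L-C-3)\sqrt n$ and $(L^2-4(C+1)L-C')\,n$. Both are nonnegative when
$L\ge4C+4+C'$.
\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Let $\delta=1/(4C+4+C')$. By Lemma~\ref{lem:good}, \eqref{eq:good} holds with
probability at least $1-e^{-n}$. On this event, for any $0<k\le\delta\sqrt n$,
the witness with $p=k/n$ is PSD by Theorem~\ref{thm:psd}. By
Proposition~\ref{prop:linear} it is feasible and has value $k$.
\end{proof}

The usual spectral argument shows that the order $\sqrt n$ is best possible.
If $Y$ is the singleton block of a feasible point of value $k$, then
$k^2\le\mathbf 1^\top Y\mathbf 1=\Tr((A+I)Y)\le(\|A\|+1)k$. Hence
\eqref{eq:good} also gives $\sdpval(G)\le C\sqrt n+1$.

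\section{Concentration of Pattern Matrices}\label{sec:conc}

It remains to prove Lemma~\ref{lem:good}. We start with the standard moment
bound for $\|A\|$, and then reduce every linked pattern to it.

\begin{lemma}\label{lem:wigner}
For $1\le q\le 8n$ we have $\E\|A\|^q\le(11\sqrt n)^q$.
\end{lemma}
\begin{proof}
By Jensen's inequality we may take $q=8n$. The unit sphere of $\R^n$ has a
$\frac14$-net $\mathcal N$ of size at most $9^n$, and
$\|A\|\le2\max_{x\in\mathcal N}|x^\top Ax|$ \cite[Sections 4.2 and 4.4]{Ver18}.
For a unit vector $x$, the quantity $x^\top Ax=\sum_{a<b}2x_ax_bA_{ab}$ is a
combination of independent signs whose squared coefficients sum to at most $2$.
Khintchine's inequality gives $\E(x^\top Ax)^q\le(2q)^{q/2}$. Therefore
$\E\|A\|^q\le2^q\,9^n(16n)^{q/2}=(8\cdot9^{1/8}\sqrt n)^q\le(11\sqrt n)^q$.
\end{proof}

\begin{lemma}\label{lem:linked}
If $H$ is a linked graph on $h\le6$ vertices, then
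$\big(\E\|M_H\|^{2n}\big)^{1/(2n)}\le2h^h(11\sqrt n)^{h-2}$.
\end{lemma}
\begin{proof}
For a random $n^2\times n^2$ matrix $M$ let
$\nu(M)=\big(\E\Tr[(MM^\top)^n]\big)^{1/(2n)}$. This is the $L^{2n}$ norm of a
Schatten norm, so it obeys the triangle inequality. Also
\begin{equation}\label{eq:schatten}
\|M\|^{2n}\le\Tr[(MM^\top)^n]\le n^2\|M\|^{2n},
\end{equation}
so it is enough to bound $\nu(M_H)$.

\medskip\noindent\emph{Partitioning.}
For a partition $V=(V_1,\dots,V_h)$ of $[n]$, with empty parts allowed, define
$M_H^V$ like $M_H$ but using only the maps with $\phi(i)\in V_i$ for all $i$.
All such maps are injective. If each vertex of $[n]$ picks its part uniformly
and independently, then a given injection is kept with probability $h^{-h}$.
Thus $M_H=h^h\,\E_VM_H^V$, and $\nu(M_H)\le h^h\max_V\nu(M_H^V)$. Fix $V$ from
now on.

\medskip\noindent\emph{Deleting edges.}
Distinct edges $ii'$ of $H$ read their signs from the independent blocks
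$A[V_i,V_{i'}]$. Expanding the trace therefore gives
\[
\nu(M_H^V)^{2n}=\sum_{\phi_1,\dots,\phi_{2n}}\ \prod_{ii'\in E(H)}
\E\Big[\prod_{\ell=1}^{2n}A_{\phi_\ell(i)\phi_\ell(i')}\Big].
\]
The sum is over the sequences in $V_1\times\dots\times V_h$ such that
$\phi_\ell$ and $\phi_{\ell+1}$ agree on $\{3,4\}$ for odd $\ell$ and on
$\{1,2\}$ for even $\ell$, where $\phi_{2n+1}=\phi_1$. This range does not
depend on the edges of $H$. Each expectation is that of a monomial in
independent signs, so it is $0$ or $1$. Consequently, deleting edges from $H$
cannot decrease the sum. If $P$ is the spanning subgraph formed by the two
paths that link $H$, we conclude that $\nu(M_H^V)\le\nu(M_P^V)$.

\medskip\noindent\emph{Two paths.}
Let $B_1$ and $B_2$ be the products of the blocks $A[V_i,V_{i'}]$ along the
paths that start at $1$ and at $2$. Up to zero rows and columns and a
permutation of the columns, $M_P^V$ is $B_1\otimes B_2$. The paths have $h-2$
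edges in total and each block has norm at most $\|A\|$, so
$\|M_P^V\|\le\|A\|^{h-2}$. By \eqref{eq:schatten} and Lemma~\ref{lem:wigner},
\[
\nu(M_P^V)\le\big(n^2\,\E\|A\|^{2n(h-2)}\big)^{1/(2n)}\le2(11\sqrt n)^{h-2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
By Markov's inequality, a nonnegative random variable exceeds $e$ times its
$L^{2n}$ norm with probability at most $e^{-2n}$. Apply this to $\|A\|$ using
Lemma~\ref{lem:wigner}, and to $\|M_{H(R,j)}\|$ for each linked pattern using
Lemma~\ref{lem:linked} with $h=4+j$. Then \eqref{eq:good} holds with
$C=2e\cdot6^6\cdot11^4$, except with probability at most
$49e^{-2n}\le e^{-n}$.
\end{proof}

\end{document}
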